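\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{hyperref}

\def \RR {\mathbb R}
\def \EE {\mathbb E}
\def \PP {\mathbb P}
\def \eps {\varepsilon}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Elboim--Klartag theorem on long lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a subset of volume $1/2$ of the $\ell_p$ ball of volume one in
$\RR^n$. Elboim and Klartag determined, for each fixed $1\le p\le\infty$, how
long an intersection with a line such a set must have. We give a short,
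elementary proof of their theorem. All of the lower bounds are deduced from
the case of the cube, by cutting space into cubes on which the $\ell_p$ norm is
almost constant. The resulting estimates are uniform in $p$, which answers a
question of Elboim and Klartag. In particular, for $1\le p\le 2$ the order of
magnitude $n^{1/4}$ persists precisely as long as $p-1=O(n^{-1/2})$.
\end{abstract}

\section{Introduction}

The diagonal of the unit cube in $\RR^n$ has length $\sqrt n$. Yet half of the
volume of the cube lies in a spherical shell of bounded width, and no line
spends a length of more than $Cn^{1/4}$ in this shell. Could a cleverer choice
of half of the cube make all lines shorter still? Elboim and Klartag \cite{EK}
showed that it could not, and they solved the same problem for all $\ell_p$
balls. For a Borel set $A\subseteq\RR^n$, a probability measure $\mu$ on
$\RR^n$ and $0<a<1$, write
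$$
L(A):=\sup_{\ell\text{ line}}|A\cap\ell|,\qquad
L(\mu,a):=\inf_{\mu(A)\ge a}L(A),
$$
where $|A\cap \ell|$ denotes length. When $\mu$ is uniform on a convex body $K$
we write $L(K,a)$. Let $B_p^n$ be the dilate of the unit ball of $\ell_p^n$
that has volume one.

\begin{theorem}[{\cite[Theorem 1.1]{EK}}]\label{thm:EK}
For $n\ge 2$,
$$
L(B_p^n,1/2)=\begin{cases}
\Theta\big(n^{1/4}\big) & p=1,\infty,\\[3pt]
\Theta_p\big((\log n)^{\frac{2-p}{2p}}\big) & 1<p\le2,\\[3pt]
\Theta_p\big(n^{\frac{p-2}{4p+2}}\big) & 2<p<\infty .
\end{cases}
$$
\end{theorem}

Here $Y=\Theta(X)$ means that $Y/X$ lies between two positive constants, which
may depend only on the subscripts. The purpose of this paper is to give a
simple proof of Theorem~\ref{thm:EK}. In \cite[Section 1.2]{EK} it is asked what
happens uniformly in $p$, and in particular how the logarithm turns into
$n^{1/4}$ as $p\to1$. Our argument answers this with no additional work, so we
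prove the theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<a<1$. For $p\le 2$ put $N:=\max\{1,\,n(p-1)^2\}$. Then
$$
L(B_p^n,a)=\begin{cases}
\Theta_a\Big((n/N)^{1/4}\,(1+\log N)^{\frac{2-p}{2p}}\Big) & 1\le p\le2,\\[5pt]
\Theta_a\Big(n^{\frac{p-2}{4p+2}}\Big) & 2\le p\le\infty,
\end{cases}
$$
where the last exponent is $1/4$ for $p=\infty$. The constants do not depend
on $p$.
\end{theorem}

To recover Theorem~\ref{thm:EK}, note that $N=1$ when $p=1$. For a fixed
$1<p\le2$ we have $(p-1)^2n\le N\le n$, so that $n/N=\Theta_p(1)$ and
$1+\log N=\Theta_p(\log n)$ for $n\ge2$.

\medskip
Our treatment of the cube applies equally well to a product measure $\mu$ with
density $\prod_{i=1}^n\rho_i(x_i)$, provided that for some $0<\beta\le1$ the
probability densities $\rho_i$ satisfy:
\begin{enumerate}
\item[(i)] $\rho_i\ge\beta$ on the interval $(-1/2,1/2)$;
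\item[(ii)] $\int e^{\beta t^2}\rho_i(t)\,dt\le1/\beta$.
\end{enumerate}

\begin{theorem}\label{thm:product}
There are $c,n_0>0$, depending only on $\beta$, such that for $n\ge n_0$,
$$
L(\mu,a)=\begin{cases}
\Theta_\beta\big(a\,n^{1/4}\big) & e^{-cn}\le a\le1/2,\\[3pt]
\Theta_\beta\big(n^{1/4}|\log(1-a)|^{1/4}\big) & 1/2\le a\le1-e^{-n}.
\end{cases}
$$
\end{theorem}

\begin{remark}
This is a version of \cite[Theorem 1.3]{EK}, where bounds on four derivatives
of $\log\rho_i$ in $(-1/2,1/2)$ are assumed as well. The range stated there is
$n\ge1$ and $a\ge e^{-n}$, but some restriction of it is necessary. Indeed, let
$\rho_i$ be the average of the uniform densities on $(-1/2,1/2)$ and on
$[1,1+\eta]$. The hypotheses of both versions hold uniformly in $0<\eta<1$,
while $[1,1+\eta]^n$ has measure $2^{-n}$ and diameter $\eta\sqrt n$. For the
cube and the Gaussian measure we do get the whole range, see
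Remark~\ref{rem:range}.
\end{remark}

The letters $c,C$ denote positive constants that need not be the same at each
appearance, $|x|$ is the Euclidean norm, and $t_+=\max\{t,0\}$.

\subsection{Main ideas in the proofs}

The only earlier proof of Theorem~\ref{thm:EK} that we know of is the one in
\cite{EK}. It constructs a separate random perturbation in each of the cases
$p=\infty$, $2<p<\infty$, $1<p<2$ and $p=1$, and controls the perturbed
densities through Taylor expansions of Jacobians. We use a perturbation only
for product measures. There we split a smooth bump off each density and
translate the bump rigidly, so that no Jacobian appears.

\medskip
The main new step is a reduction of every $\ell_p$ ball to the cube. Group the
coordinates in pairs and fix a rectangle $D\subseteq\RR^2$ with a side of length
$h$. If $m$ of the pairs lie in $D$, then by sliding them independently,
parallel to that side, we sweep out an $m$-dimensional cube of side $h$. Suppose
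that sliding one pair changes $\sum|x_i|^p$ by at most $\omega$. As long as
$m\omega^2\le1$, this sum has bounded fluctuations on the cube. It follows that
a large subset of the ball has constant density in one of the cubes, where we
find a line of length $chm^{1/4}$. It remains to choose $D$. For $p\ge2$ it is
a thin strip along an axis, and for $p\le2$ it is a rectangle perpendicular to
the diagonal.

\medskip
Several ideas are taken from \cite{EK}. These are the averaging over a segment
whose direction has random signs, the pairing of coordinates, and the relevant
scales $n^{-1/(2p+1)}$ and $\log^{1/p}n$. The upper bounds also follow their
plan of using a shell between two level sets of a convex function (they credit
B.~Dembin for the Euclidean shell and J.~Zung for the use of second
differences). We replace their covariance estimates by a bound on marginal
densities, of a kind that goes back to Diaconis and Freedman \cite{DF} and to
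Rachev and R\"uschendorf \cite{RR}. Splitting a bump off a density is a standard
device, known as Nummelin's splitting \cite{Num,BCP}.

\medskip
The proof of Theorem~\ref{thm:main} consists of the case $a\le 1/2$ of
Proposition~\ref{prop:product}, Corollary~\ref{cor:cube}, Lemma~\ref{lem:shell}
and Section~\ref{sec:p}. It uses nothing deeper than Stirling's formula and the
Chernoff bound for the binomial distribution.

\subsection{Extensions and open problems}

Our constants for $\ell_p$ balls depend on $a$ in a crude way, and we do not
determine the order of $L(B_p^n,a)$ as $a\to0$ or $a\to1$. We also leave open
the problem of estimating $L(K,1/2)$ for an arbitrary convex body $K$. Both
questions are from \cite{EK}.

\section{Product measures}\label{sec:product}

Here we treat the cube and prove Theorem~\ref{thm:product}. Constants in this
section may depend on $\beta$.

\subsection{Lower bounds}

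\begin{proposition}\label{prop:product}
Condition (i) implies both lower bounds in Theorem~\ref{thm:product}.
\end{proposition}

\begin{proof}
Fix a smooth probability density $\psi$ supported in $[-1/4,1/4]$, and put
$q:=\beta/\max\psi\le1/2$. Let $0<r\le1/4$ and let $U$ be uniform in $[0,r]$.
For $0\le t\le r$ define
$$
\psi_t(s):=\frac{\psi(s+t)+\psi(s-t)}2,\qquad \bar\psi(s):=\EE\,\psi_U(s).
$$
These probability densities vanish outside $(-1/2,1/2)$, and
$q\bar\psi\le\rho_i$ by (i). Choose pairs $(X_i,W_i)$, independently of each
other and of $U$, as follows. With probability $q$, the variable $X_i$ has
density $\psi$ and $W_i$ is an independent uniform sign. Otherwise, $X_i$ has
density $(\rho_i-q\bar\psi)/(1-q)$ and $W_i=0$. Then $X_i+tW_i$ has density
$\rho_i+q(\psi_t-\bar\psi)$. Hence the density of $X+tW$ with respect to $\mu$ is
$$
f_t(y)=\prod_{i=1}^n\big(1+u_{i,t}(y_i)\big),\qquad
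u_{i,t}:=\frac{q(\psi_t-\bar\psi)}{\rho_i},
$$
with $u_{i,t}=0$ outside $(-1/2,1/2)$. Since
$|\psi_t-\psi|\le r^2\max|\psi''|$, we have
\begin{equation}\label{eq:u}
|u_{i,t}|\le Cr^2,\qquad \EE\,u_{i,U}(s)=0\ \text{ for all }s,\qquad
\int u_{i,t}\,\rho_i=0 .
\end{equation}
Given $0<\theta\le n$, we take $r=c_0(\theta/n)^{1/4}$, where $c_0\le1/4$ is a
constant so small that $u_{i,t}^2\le\theta/(4n)$.

Let $\mu(A)\ge a$. Conditionally on $X$ and $W$, the point $X+UW$ is uniform on
a segment of length $r|W|$. Moreover $|W|^2$ is binomial with parameters $n$ and
$q$, so $\PP(|W|^2\le qn/2)\le e^{-qn/8}$. Consequently,
\begin{equation}\label{eq:segment}
\PP(X+UW\in A)\le\frac{L(A)}{r\sqrt{qn/2}}+e^{-qn/8}
=\frac{C\,L(A)}{(\theta n)^{1/4}}+e^{-qn/8}.
\end{equation}
If $n$ is large and $a\ge e^{-qn/16}$, the last term is at most
$\min\{a/4,1/10\}$.

For $a\le1/2$ take $\theta=1$. As $1+u\ge e^{u-u^2}$ for $|u|\le1/2$,
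$$
f_t(y)\ge e^{-1/4}\exp\Big(\sum_{i=1}^n u_{i,t}(y_i)\Big).
$$
By \eqref{eq:u} and Jensen's inequality, $\EE f_U(y)\ge e^{-1/4}$ for every
$y$. Thus the left-hand side of \eqref{eq:segment} is at least $a/2$, and
$L(A)\ge c\,a\,n^{1/4}$.

For $a=1-\eps\ge1/2$ take $\theta=|\log\eps|$. By \eqref{eq:u} we have
$\int f_t^2\,d\mu\le(1+\theta/(4n))^n\le\eps^{-1/4}$. The Cauchy--Schwarz
inequality gives $\PP(X+tW\notin A)\le\eps^{3/8}\le4/5$ for all $t\in[0,r]$.
Thus the left-hand side of \eqref{eq:segment} is at least $1/5$, and
$L(A)\ge c(\theta n)^{1/4}$.
\end{proof}

\begin{corollary}\label{cor:cube}
Let $Q$ be a cube of side $h$ and of any dimension $m\ge1$. If a Borel set
$A\subseteq Q$ has relative volume at least $d\in(0,1/2]$, then
$L(A)\ge c_d\,h\,m^{1/4}$, where $c_d>0$ depends only on $d$.
\end{corollary}

\begin{proof}
When $m$ is large in terms of $d$, rescale and apply
Proposition~\ref{prop:product}. For the remaining values of $m$, Fubini's
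theorem gives $L(A)\ge dh$.
\end{proof}

\begin{remark}\label{rem:range}
Suppose that all $\rho_i$ equal $\rho$, the uniform density on $(-1/2,1/2)$ or
the standard Gaussian density. We may then take $q=0.99$ and a smooth density
$\psi\le\rho/0.995$ with compact support in $\{\rho>0\}$. The inequality
$q\bar\psi\le\rho$ and \eqref{eq:u} still hold for $r\le c$, and the last term
of \eqref{eq:segment} improves to $2^n(0.01)^{n/2}=5^{-n}$. This is at most
$e^{-n}/4$ for $n\ge3$, while for $n\le2$ Fubini's theorem gives
$L(A)\ge\mu(A)$. So in these two cases the lower bounds hold for all $n\ge1$ and
$e^{-n}\le a\le1-e^{-n}$.
\end{remark}

\subsection{Upper bounds}

\begin{lemma}\label{lem:shell}
Suppose that $F(x)-\lambda|x|^2$ is convex on $\RR^n$, where $\lambda>0$, and
let $I$ be an interval of length $w$. Then $L(\{F\in I\})\le2\sqrt{w/\lambda}$.
\end{lemma}

\begin{proof}
Restrict $F$ to a line parametrized by arc length, and let $t_1<t<t_2$ be points
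at which $F\in I$. At $t$, the graph of $F$ lies below its chord over
$[t_1,t_2]$ by at least $\lambda(t-t_1)(t_2-t)$. This quantity is therefore at
most $w$, so $t$ is within $\sqrt{w/\lambda}$ of $t_1$ or of $t_2$. Hence
$\{F\in I\}\cap[t_1,t_2]$ has length at most $2\sqrt{w/\lambda}$, for every
choice of $t_1,t_2$ in the set.
\end{proof}

If $X$ is uniform in $B_\infty^n$ then $|X|^2$ has variance at most $n$. By
Chebyshev's inequality it lies in an interval of length $2\sqrt{n/(1-a)}$ with
probability at least $a$. Lemma~\ref{lem:shell} with $F(x)=|x|^2$ and
Corollary~\ref{cor:cube} now prove Theorem~\ref{thm:main} for $p=\infty$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:product}]
The argument is valid for all $n\ge1$. Let $X$ have law $\mu$. Under (ii),
Bernstein's inequality \cite[Theorem 2.8.1]{V} states that
$$
\PP\big(\big||X|^2-\EE|X|^2\big|\ge t\big)\le2e^{-c\min\{t^2/n,\,t\}}
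\qquad(t>0).
$$
For $e^{-n}\le\eps\le1/2$ it follows that $|X|^2$ lies in an interval $I$ of
length $w=C\sqrt{n|\log\eps|}$ with probability at least $1-\eps$.
Lemma~\ref{lem:shell} settles the case $a\ge1/2$.

For $a\le1/2$, take the interval $I$ that corresponds to $\eps=1/2$ and put
$k:=\lfloor1/(2a)\rfloor\ge1/(4a)$. Cut $I$ into $k^2$ intervals of length
$\delta:=w/k^2$, and color them periodically with $k$ colors. For some color
class $B$, the set $A:=\{x:|x|^2\in B\}$ has measure at least $1/(2k)\ge a$. On a
line $\ell$ with a suitable arc length parameter $t$ we have $|x|^2=b+t^2$, so
$$
|A\cap\ell|=\int_{B\cap(b,\infty)}\frac{ds}{\sqrt{s-b}} .
$$
The first interval of $B$ that meets $(b,\infty)$ contributes at most
$2\sqrt\delta$. The $j$-th one after it, where $1\le j<k$, is at distance at
least $(jk-1)\delta\ge jk\delta/2$ from $b$. Therefore
\[
|A\cap\ell|\le2\sqrt\delta+\sum_{j=1}^{k-1}\sqrt{\frac{2\delta}{jk}}
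\le5\sqrt\delta=\frac{5\sqrt w}{k}\le C\,a\,n^{1/4}.\qedhere
\]
\end{proof}

\section{The case of $\ell_p$ balls}\label{sec:p}

We now prove Theorem~\ref{thm:main} for $1\le p<\infty$. From here on, constants
may depend on $a$ but not on $p$ or $n$. The unit ball of $\ell_p^n$ has volume
at least $2^n/n!$, so $B_p^n\subseteq[-n/2,n/2]^n$. By Fubini's theorem,
$an^{1-n}\le L(B_p^n,a)\le n^{3/2}$. This covers bounded $n$, and we may assume
that $n$ is large in terms of $a$.

For a vector $x$ of any dimension write $V(x):=\sum_i|x_i|^p$. Let $\nu_k$ be
the product probability measure on $\RR^k$ with density $Z^{-k}e^{-V}$, where
$Z=2\Gamma(1+1/p)\in[1,2]$. Homogeneity and the identity $\int e^{-V}=Z^k$ give
\begin{equation}\label{eq:vol}
\Vol\{x\in\RR^k:V(x)\le s\}=\frac{Z^ks^{k/p}}{\Gamma(1+k/p)}\qquad(s\ge0).
\end{equation}
Put $\alpha:=n/p$ and $K:=\{x\in\RR^n:V(x)\le\alpha\}$, and let $X$ be uniform
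in $K$. By Stirling's formula,
$$
\gamma(s):=\Gamma(1+s)(e/s)^s=\Theta\big(\sqrt{1+s}\big)\qquad(s>0).
$$
Hence $\Vol(K)^{1/n}=Ze^{1/p}\gamma(\alpha)^{-1/n}=\Theta(1)$, and it suffices
to estimate $L(K,a)$ in place of $L(B_p^n,a)$. We need two facts about $K$. The
first is that, in $\RR^n$,
\begin{equation}\label{eq:growth}
\Vol\{V\le\alpha+s\}=(1+s/\alpha)_+^{\alpha}\,\Vol(K)\le e^s\Vol(K)
\qquad(s\in\RR).
\end{equation}
The second allows us to treat up to $2n/3$ coordinates of $X$ as if they were
independent.

\begin{lemma}\label{lem:marginal}
If $k\le2n/3$, then the law of any $k$ coordinates of $X$ is at most $C\nu_k$.
\end{lemma}

\begin{proof}
Let $b:=(n-k)/p\ge\alpha/3$. By \eqref{eq:vol} and the inequality
$u_+^b\le(b/e)^be^u$, the density of these coordinates at $y\in\RR^k$ is
\[
\frac{\Gamma(1+\alpha)}{Z^k\alpha^\alpha\,\Gamma(1+b)}\,
\big(\alpha-V(y)\big)_+^b
\le\frac{\gamma(\alpha)}{\gamma(b)}\,Z^{-k}e^{-V(y)}
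\le C\,Z^{-k}e^{-V(y)}.\qedhere
\]
\end{proof}

\subsection{Upper bounds}

Each upper bound comes from adding a small function to $|t|^p$ so as to make it
uniformly convex.

\begin{lemma}\label{lem:upper}
Suppose that $|t|^p+f(t)-\lambda t^2$ is convex on $\RR$, where $\lambda>0$, and
that $\sigma^2:=n\int f^2\,d\nu_1$ is finite. Then
$L(K,a)\le C\sqrt{(1+\sigma)/\lambda}$.
\end{lemma}

\begin{proof}
Let $b:=\int f\,d\nu_1$. Split $S:=\sum_{i=1}^n(f(X_i)-b)$ into two sums of at
most $2n/3$ terms each. By Lemma~\ref{lem:marginal} each of them has second
moment at most $C\sigma^2$, and hence $\EE S^2\le C\sigma^2$. By
\eqref{eq:growth} and Markov's inequality, the event
$$
\alpha-T\le V(X)\le\alpha,\qquad |S|\le T(1+\sigma)
$$
has probability at least $1-e^{-T}-C/T^2$, which exceeds $a$ for a large
constant $T$. On this event, $F(X)$ lies in a fixed interval of length
$C(1+\sigma)$, where $F(x):=V(x)+\sum_i f(x_i)$. Now apply
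Lemma~\ref{lem:shell}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We exhibit $f$ and $\lambda$ with $\sigma\le C$, so that
$L(K,a)\le C\lambda^{-1/2}$. Note that $\int t^4e^{-|t|^p/2}\,dt\le C$, because
$|t|^p\ge|t|-1$.

\smallskip
If $p\le2$ and $N=1$, take $\lambda=n^{-1/2}$ and $f(t)=\lambda t^2$. Then
$\sigma\le C$ and $\lambda^{-1/2}=n^{1/4}$.

\smallskip
If $p\le2$ and $N=n(p-1)^2>1$, take
$$
R^p=1+2\log N,\qquad \lambda=\tfrac12(p-1)R^{p-2},\qquad
f(t)=\lambda(|t|-R)_+^2 .
$$
The function $|t|^p+f(t)$ is $C^1$ and both of its terms are convex. The second
derivative of the first term is at least $2\lambda$ for $0<|t|<R$, and
$f''=2\lambda$ for $|t|>R$. This gives the required convexity. Also,
$$
\sigma^2\le n(p-1)^2\int_{|t|>R}t^4e^{-|t|^p}\,dt\le CNe^{-R^p/2}\le C,
$$
and $\lambda^{-1/2}=\sqrt2\,(n/N)^{1/4}(1+2\log N)^{\frac{2-p}{2p}}$.

\smallskip
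If $p\ge2$, take
$$
h=n^{-\frac1{2p+1}},\qquad \lambda=\frac{h^{p-2}}{16},\qquad
f(t)=-\frac{h^p}2\Big(1-\frac{t^2}{4h^2}\Big)_+^2 .
$$
Again $f$ is $C^1$, and $f''(t)=\frac12h^{p-2}\big(1-\frac{3t^2}{4h^2}\big)$ for
$|t|<2h$. For $|t|\le h$ we have $f''\ge2\lambda$. For $|t|>h$, $|t|\ne2h$, we
have $f''\ge-h^{p-2}$ and $(|t|^p)''\ge2h^{p-2}$. This gives the required
convexity. Finally, $\sigma^2\le nh^{2p+1}=1$ and
$\lambda^{-1/2}=4n^{\frac{p-2}{4p+2}}$.
\end{proof}

\subsection{Lower bound when $2\le p<\infty$}

All of the lower bounds follow from the next proposition, which holds for every
$1\le p<\infty$. Let $D\subseteq\RR^2$ be a closed rectangle with a
distinguished side of length $h$. The translates of this side that make up $D$
will be called its \emph{fibers}.

\begin{proposition}\label{prop:reduction}
There is a constant $C_1$ with the following property. Suppose that
$n\nu_2(D)\ge C_1$, and that $V$ varies by at most $\omega\in[0,1]$ along each
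fiber of $D$. Then, with the convention $0^{-2}=\infty$,
$$
L(K,a)\ge c\,h\cdot\min\big\{\omega^{-2},\,n\nu_2(D)\big\}^{1/4}.
$$
\end{proposition}

We prove it in Section~\ref{sec:reduction}. For $p\ge2$, let
$h:=n^{-1/(2p+1)}$ and $D:=[0,h]\times[0,1]$, with horizontal fibers. We may
take $\omega=h^p$. Since $V\le2$ on $D$, we have $n\nu_2(D)\ge cnh$, and
$nh=\omega^{-2}\ge n^{4/5}$. For large $n$ the proposition gives
$$
L(K,a)\ge c\,h\,\omega^{-1/2}=c\,n^{\frac{p-2}{4p+2}} .
$$

\subsection{Lower bound when $1\le p\le2$}

Define $R\ge1$ by $R^p=1+\frac1{18}\log N$, put $\tau:=\frac12R^{1-p/2}$, and let
$$
D:=\big\{(s+t,\,s-t)\ :\ R\le s\le R+1,\ \ 0\le t\le\tau\big\}.
$$
The fibers are obtained by fixing $s$, and their length is $h=\sqrt2\,\tau$. As
$\tau\le R/2$, both coordinates are at least $R/2$ on $D$. By Taylor's theorem,
$$
0\le(s+t)^p+(s-t)^p-2s^p\le p(p-1)(R/2)^{p-2}\tau^2=p\,2^{-p}(p-1)\le p-1 ,
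$$
so we may take $\omega=p-1$. The area of $D$ is $2\tau\ge1$, and
$V\le2(2R)^p+1\le9R^p$ on $D$. Therefore
$$
n\nu_2(D)\ge\tfrac14\,n\,e^{-9R^p}=c\,n/\sqrt N\ge c\sqrt n .
$$
Both $\omega^{-2}$ and $n/\sqrt N$ are at least $n/N$. For large $n$,
Proposition~\ref{prop:reduction} gives
$$
L(K,a)\ge c\,R^{1-p/2}(n/N)^{1/4}
\ge c\,(n/N)^{1/4}(1+\log N)^{\frac{2-p}{2p}} .
$$

\subsection{Reduction to the cube}\label{sec:reduction}

It remains to prove Proposition~\ref{prop:reduction}. We use a simple instance
of the method of bounded differences \cite{McD}.

\begin{claim}\label{claim:moment}
Let $\Phi$ be a bounded positive function of $m$ independent random variables.
Suppose that changing one variable multiplies $\Phi$ by at most $1+\delta$. Then
$\EE\Phi^2\le e^{m\delta^2}(\EE\Phi)^2$.
\end{claim}

\begin{proof}
Let $\Phi_1$ be the average of $\Phi$ over the first variable. Then
$|\Phi-\Phi_1|\le\delta\Phi_1$, and so
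$\EE\Phi^2=\EE\Phi_1^2+\EE(\Phi-\Phi_1)^2\le e^{\delta^2}\EE\Phi_1^2$. The
function $\Phi_1$ satisfies the same hypothesis in the other $m-1$ variables,
and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Let $A\subseteq K$ be a Borel set with $\Vol(A)\ge a\Vol(K)$. Put
$$
\theta:=\nu_2(D),\qquad k:=\lfloor n/3\rfloor,\qquad
m:=\big\lfloor\min\{\omega^{-2},\,k\theta/2\}\big\rfloor .
$$
If $C_1\ge12$ then $m\ge1$ and $m\ge c\min\{\omega^{-2},n\theta\}$. By
Corollary~\ref{cor:cube}, it suffices to find an $m$-dimensional cube of side
$h$ in which $A$ has relative volume at least $c$.

Let $E$ be the set of $x\in\RR^n$ for which at least $m$ of the $k$ pairs
$(x_{2j-1},x_{2j})$, $j\le k$, lie in $D$. Under $\nu_{2k}$ the number of such
pairs is binomial with mean $k\theta\ge2m$. By Lemma~\ref{lem:marginal} and
Chebyshev's inequality, $\PP(X\notin E)\le C/(k\theta)$, which is at most $a/2$
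when $C_1$ is large. Hence
\begin{equation}\label{eq:AE}
\Vol(A\cap E)\ge\frac a2\Vol(K).
\end{equation}
Partition $E$ according to the indices of the first $m$ pairs that lie in $D$.
Each part is the product of $D^m$ with a Borel set in the other coordinates.
Cutting each of the $m$ copies of $D$ into its fibers, we write each part as a
disjoint union of parallel $m$-dimensional cubes of side $h$.

These cubes may stick out of $K$, so we replace the indicator of $K$ by the
softer weight $\Phi:=e^{-2(V-\alpha)_+}$. It equals $1$ on $K$, and by
\eqref{eq:growth},
$$
\int_{\RR^n}\Phi=\int_0^\infty2e^{-2s}\Vol\{V\le\alpha+s\}\,ds\le2\Vol(K).
$$
Together with \eqref{eq:AE} this gives $\int_E(1_A-\frac a4\Phi)\ge0$. By
Fubini's theorem, for one of our cubes a uniform random point $Y$ in it
satisfies
\begin{equation}\label{eq:cube}
\PP(Y\in A)\ge\frac a4\,\EE\Phi(Y).
\end{equation}
The point $Y$ is determined by $m$ independent positions along fibers. Changing
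one of them changes $V(Y)$ by at most $\omega$, and so multiplies $\Phi(Y)$ by at
most $e^{2\omega}\le1+7\omega$. As $m\omega^2\le1$, Claim~\ref{claim:moment}
yields $\EE\Phi(Y)^2\le C(\EE\Phi(Y))^2$. Since $\Phi=1$ on $A$, the
Cauchy--Schwarz inequality gives
$$
\PP(Y\in A)=\EE\big[1_A(Y)\Phi(Y)\big]\le C\sqrt{\PP(Y\in A)}\cdot\EE\Phi(Y).
$$
Comparing with \eqref{eq:cube} and dividing by $\EE\Phi(Y)>0$, we obtain
$\PP(Y\in A)\ge c\,a^2$. This proves the proposition, and with it
Theorems~\ref{thm:main} and~\ref{thm:EK}.
\end{proof}

\end{document}
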